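\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\jac}{Jac}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nonumbering}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Conventions}

\begin{document}

\title[The tautological ring of Humbert curves]{An elementary approach to the tautological ring of Humbert curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

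\begin{abstract}
We give a short, self-contained proof of Laterveer's theorem that the tautological ring of every power of a Humbert curve injects into cohomology. We push cycles forward to a product of five elliptic curves, where the class of the curve is eight times the sum of the coordinate axes. The multiplicative Chow--K\"unneth decomposition and the vanishing of the Ceresa cycle follow directly. No presentation of the tautological ring and no theory of motives is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $A^\ast(Y)$ be the Chow ring, with rational coefficients, of a smooth complex projective variety $Y$. For a curve $C$, the \emph{tautological ring} $R^\ast(C^m)\subset A^\ast(C^m)$ is the $\QQ$-algebra generated by the divisors $p_{ij}^\ast(\Delta_C)$ and $p_k^\ast(K_C)$. For a very general curve of genus at least $4$ it contains non-zero homologically trivial classes, already when $m=2$ \cite{GG}. For hyperelliptic curves it contains none \cite{Ta2}. Laterveer found that the same holds for \emph{Humbert curves}, a two-dimensional family of non-hyperelliptic curves of genus $5$. The aim of this note is to give a simpler proof of his result \cite{Lat}.

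\begin{nonumbering}[=Theorem \ref{main} and Corollaries \ref{mck} and \ref{ceresa}]
For every Humbert curve $C$ and every $m\ge1$, the cycle class map
\[ R^\ast(C^m)\ \to\ H^\ast(C^m,\QQ) \]
is injective. Moreover, $C$ admits a multiplicative Chow--K\"unneth (MCK) decomposition, and its Faber--Pandharipande and Ceresa cycles vanish:
\begin{align*}
\Delta_C\cdot p_j^\ast(K_C)-\tfrac18\,K_C\times K_C&=0\quad\hbox{in }A^2(C\times C)\qquad(j=1,2),\\
[C]-(-1)_\ast[C]&=0\quad\hbox{in }A_1(\jac(C)).
\end{align*}
Here $C$ is embedded in $\jac(C)$ by means of any divisor $\xi$ with $8\xi\sim K_C$.
\end{nonumbering}

The proof in \cite{Lat} has two stages. The first splits the motive of $C$ under a group $(\ZZ/2\ZZ)^4$ of automorphisms and checks that the splitting is multiplicative. This stage can also be deduced from the criteria of Qiu--Zhang \cite{QZ} or Laga--Shnidman \cite{LS}. The second stage, which those criteria do not replace, is the passage to all powers $C^m$ \cite[Proposition 3.5]{FLV}. Following Tavakol \cite{Ta2}, one determines all tautological relations in cohomology, using the Hanlon--Wales theorem on the pairing between perfect matchings \cite{HW}. One then lifts each relation to the Chow ring, the last one by finite-dimensionality of the motive of $C$ \cite{Kim}. (See \cite[Sections 2 and 3]{Dr} for a recent account of these relations.) The Ceresa cycle is treated with the Beauville decomposition \cite[Proposition 3.1]{FLV}.

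Our proof never determines the relations. A Humbert curve maps to a product $B=E_0\times\cdots\times E_4$ of elliptic curves, and we show by direct computation that this map $f$ satisfies
\[ f_\ast[C]=8\,\bigl([E_0]+\cdots+[E_4]\bigr)\quad\hbox{in }A_1(B), \]
and that $K_C$ and $\Delta_C$ are pullbacks of explicit divisors (Proposition \ref{formulas}). The projection formula then reduces the theorem to the case of an elliptic curve, which we settle by taking an orthogonal complement (Proposition \ref{elliptic}). The only inputs are basic intersection theory, the K\"unneth formula, and textbook facts on curves and abelian varieties, chiefly the theorem of the cube.

Several ideas come from earlier work. The five elliptic quotients, and the observation that the product of two of their characters belongs to a rational quotient, are taken from \cite{Lat}; a similar use of characters underlies \cite{QZ}. Fu and Vial \cite{FV} study cycles on $C^m$ by pushing them to $\jac(C)^m$, where they apply O'Sullivan's theory \cite{OS}. The statement of Proposition \ref{elliptic} is known. Tavakol \cite[Section 4]{Ta} derives it from Getzler's relation and \cite{HW}, and it is a special case of \cite{OS} and of \cite[Theorem 4]{Mo}. Letting matrices act on cycles on a power of an abelian variety is also an established method \cite{DELV}, \cite{Re}, \cite{Mo}. What this note adds is the direct computation of $f_\ast[C]$, the short proof of Proposition \ref{elliptic}, and the resulting route to the theorem.

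\begin{convention}
We work over $\C$, and all Chow groups have $\QQ$-coefficients. The graph of a morphism $h$ is written $\Gamma_h$, and $p_i,p_{ij},\ldots$ are projections from a product. For an elliptic curve $E$, we set $\Delta_E^\pm:=\{(x,y)\mid y=\pm x\}\subset E\times E$.
\end{convention}

\section{Preliminaries}

\subsection{Humbert curves}

\begin{definition}
Given distinct $\lambda_0,\ldots,\lambda_4\in\C$, the associated \emph{Humbert curve} is the smooth complete intersection
\[ C:=\Bigl\{\ \sum_{i=0}^4x_i^2=\sum_{i=0}^4\lambda_ix_i^2=\sum_{i=0}^4\lambda_i^2x_i^2=0\ \Bigr\}\ \subset\ \PP^4 . \]
\end{definition}

By adjunction, $K:=K_C$ is the hyperplane class. It has degree $8$, so $C$ has genus $5$.

The group $G:=\{\pm1\}^5/\pm1$, of order $16$, acts on $C$ by changing signs of coordinates. The quotient map is
\[ \rho\colon C\to L,\qquad x\mapsto(x_0^2:\cdots:x_4^2), \]
where $L\subset\PP^4$ is the line $\sum t_i=\sum\lambda_it_i=\sum\lambda_i^2t_i=0$. Thus $\rho^\ast[\mathrm{pt}]=2K$. By Vandermonde's determinant, no point of $L$ has two zero coordinates. Hence $L$ meets the coordinate hyperplanes in five distinct points $b_0,\ldots,b_4$.

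The characters of $G$ are the $\chi_S(g)=\prod_{i\in S}g_i$, where $S\subset\{0,\ldots,4\}$ has even cardinality. For $S\neq\emptyset$, let $q_S\colon C\to C_S:=C/\ker\chi_S$ be the quotient map. The double cover $C_S\to L$ is obtained by adjoining the function $\prod_{i\in S}(x_i/x_0)$, a square root of $\prod_{i\in S}(t_i/t_0)$. It is therefore branched exactly at the $b_i$ with $i\in S$. So $C_S\cong\PP^1$ if $|S|=2$, and $C_S$ has genus $1$ if $|S|=4$.

\begin{notation}
When $S$ is the complement of $\{i\}$, we write $\chi_i$ for $\chi_S$ and $f_i\colon C\to E_i$ for $q_S$. We take a ramification point of the double cover $r_i\colon E_i\to L$ as the origin of $E_i$. We set
\[ f:=(f_0,\ldots,f_4)\colon\ C\ \to\ B:=E_0\times\cdots\times E_4, \]
and we let $o_i\in A^1(B)$ be the pullback of $[0]\in A^1(E_i)$.
\end{notation}

The covering involution of $r_i$ is $-1$, and $r_i^\ast[\mathrm{pt}]=2[0]$. Therefore
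\begin{equation}\label{basic}
f_i\circ g=\chi_i(g)\,f_i\quad(g\in G),\qquad\quad f_i^\ast[0]=K\quad\hbox{in }A^1(C).
\end{equation}

\subsection{The diagonal and the class of a Humbert curve}

\begin{proposition}\label{formulas}
For a Humbert curve $C$, one has
\begin{align}
16\,\Delta_C&=2\,(p_1^\ast K+p_2^\ast K)+\sum_{i=0}^4(f_i\times f_i)^\ast(\Delta^+_{E_i}-\Delta^-_{E_i})&&\hbox{in }A^1(C\times C),\label{diagonal}\\
f_\ast[C]&=8\sum_{i=0}^4\ \prod_{j\neq i}o_j&&\hbox{in }A_1(B).\label{class}
\end{align}
\end{proposition}

\begin{proof}
Put $e_S:=\sum_{g\in G}\chi_S(g)\,\Gamma_g\in A^1(C\times C)$. Orthogonality of characters gives $\sum_Se_S=16\,\Delta_C$. Since $\Delta_L$ has bidegree $(1,1)$, we have
\[ e_\emptyset=(\rho\times\rho)^\ast\Delta_L=2\,(p_1^\ast K+p_2^\ast K). \]
For $S\neq\emptyset$, let $\sigma_S$ be the involution of $C_S$ over $L$. Then
\[ e_S=(q_S\times q_S)^\ast(\Delta_{C_S}-\Gamma_{\sigma_S}). \]
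The graphs of any two automorphisms of $\PP^1$ are linearly equivalent, so
\begin{equation}\label{conic}
e_S=0\qquad\hbox{if }|S|=2 .
\end{equation}
Summing over $S$ gives \eqref{diagonal}.

To prove \eqref{class} we work on $C\times B$, with $G$ acting on the first factor only. We keep the names $K$ and $o_i$ for the pullbacks of these classes, which are $G$-invariant. Consider the divisors
\[ \gamma_i^\pm:=\{(x,y)\in C\times B\mid y_i=\pm f_i(x)\},\qquad a_i:=\tfrac12(\gamma_i^+-\gamma_i^-). \]
The sum $\gamma_i^++\gamma_i^-$ is the pullback of $\Delta_L$ under $(x,y)\mapsto(\rho(x),r_i(y_i))$, so its class is $2K+2o_i$. Hence
\begin{equation}\label{graph}
\Gamma_f=\prod_{i=0}^4\gamma_i^+=\prod_{i=0}^4\,(K+o_i+a_i)\qquad\hbox{in }A^5(C\times B).
\end{equation}
By \eqref{basic}, $G$ acts on $a_i$ through $\chi_i$. For $i\neq j$ it thus acts on $a_ia_j$ through $\chi_i\chi_j=\chi_{\{i,j\}}$. Letting the correspondence $e_{\{i,j\}}$ act on the factor $C$ and using \eqref{conic}, we find
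\[ 16\,a_ia_j=\sum_{g\in G}\chi_{\{i,j\}}(g)\,g^\ast(a_ia_j)=0 . \]
Now expand \eqref{graph} and push it forward along the projection $p_B\colon C\times B\to B$. Terms containing two or more of the $a_i$ are zero. A term containing exactly one $a_i$ changes sign under some $g\in G$, and $p_B\circ g=p_B$, so its pushforward is zero. As $K^2=0$ and $\deg K=8$, we are left with
\[ f_\ast[C]=(p_B)_\ast\prod_{i=0}^4(K+o_i)=8\sum_{i=0}^4\ \prod_{j\neq i}o_j.\qedhere \]
\end{proof}

\subsection{Products of elliptic curves}

We start with a standard fact.

\begin{lemma}\label{torsion}
Let $X$ be an abelian variety isogenous to a product of elliptic curves, and let $t\in X$ be a torsion point. Then $[t]=[0]$ in $A_0(X)$, and translation by $t$ acts trivially on $A^\ast(X)$.
\end{lemma}

\begin{proof}
On an elliptic curve, $nt=0$ implies $n[t]\sim n[0]$. The equality $[t]=[0]$ extends to products of elliptic curves by taking exterior products, and then to $X$ by pushing forward along an isogeny. The translate of a class $\alpha$ by $t$ is the pushforward of $[t]\times\alpha$ under addition, so it equals $\alpha$.
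\end{proof}

\begin{notation}
Let $E$ be an elliptic curve. We view an integer $k\times m$ matrix as a homomorphism $E^m\to E^k$. Let $D^\ast(E^m)\subset A^\ast(E^m)$ be the $\QQ$-subalgebra generated by the divisor classes $\ell^\ast[0]$, where $\ell\colon E^m\to E$ runs through the row vectors in $\ZZ^m$.
\end{notation}

\begin{proposition}\label{elliptic}
The algebra $D^\ast(E^m)$ injects into $H^\ast(E^m,\QQ)$.
\end{proposition}

\begin{proof}
Fix $1\le k\le m$. The space $D:=D^k(E^m)$ is spanned by the classes $u^\ast[0]$, where $u\colon E^m\to E^k$ is an integer matrix. The monoid $M$ of integer $m\times m$ matrices acts on $D$ by pullback. It preserves the subspace $N\subset D$ of homologically trivial classes.

We first show that $N$ has an $M$-stable complement. The theorem of the cube \cite[\S6, Corollary 2]{Mum} says that
\[ \langle\ell,\ell'\rangle:=\tfrac12\bigl((\ell+\ell')^\ast[0]-\ell^\ast[0]-(\ell')^\ast[0]\bigr)\ \in\ D^1(E^m) \]
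is additive in each of $\ell,\ell'\in\ZZ^m$. Since $[0]$ is symmetric, $\langle\ell,\ell\rangle=-\langle\ell,-\ell\rangle=\ell^\ast[0]$. So there is an $M$-equivariant surjection
\[ \Phi\colon(\QQ^m)^{\otimes2k}\to D,\qquad\ell_1\otimes\cdots\otimes\ell_{2k}\mapsto\langle\ell_1,\ell_2\rangle\cdots\langle\ell_{2k-1},\ell_{2k}\rangle . \]
The standard scalar product on $(\QQ^m)^{\otimes2k}$ is positive definite, and the adjoint of a matrix in $M$ is its transpose, which is again in $M$. Hence $\Phi^{-1}(N)^\perp$ is $M$-stable, and its image $N'$ satisfies $D=N\oplus N'$.

Next, let $p\colon E^m\to E^k$ be the projection to the first $k$ factors, and put
\[ v:=p^\ast[0]\in D,\qquad\varepsilon:=\diag(\underbrace{1,\ldots,1}_{k},0,\ldots,0)\in M . \]
Then $\varepsilon^\ast v=v$, and $v\notin N$ because $v$ is the class of a subvariety. Every $u$ as above has the form $pw$ with $w\in M$, so the $M$-orbit of $v$ spans $D$. We claim that
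\[ \varepsilon^\ast D=\QQ\,v . \]
Indeed, $u\varepsilon=u'p$, where $u'\colon E^k\to E^k$ consists of the first $k$ columns of $u$. So it suffices to see that $(u')^\ast[0]$ is a multiple of $[0]$. If $u'$ is an isogeny, $(u')^\ast[0]$ is a sum of torsion points and Lemma \ref{torsion} applies. Otherwise some torsion point $t$ lies outside the image of $u'$, and $(u')^\ast[0]=(u')^\ast[t]=0$.

It follows that $\varepsilon^\ast N\subset N\cap\QQ v=0$. Therefore $v=\varepsilon^\ast v\in\varepsilon^\ast N'\subset N'$. As the $M$-orbit of $v$ spans $D$, we get $N'=D$ and $N=0$.
\end{proof}

\begin{corollary}\label{product}
Write $B^m=E_0^m\times\cdots\times E_4^m$, and let $D^\ast(B^m)\subset A^\ast(B^m)$ be the image of $\bigotimes_iD^\ast(E_i^m)$ under the exterior product. This subalgebra injects into $H^\ast(B^m,\QQ)$.
\end{corollary}

\begin{proof}
The map $\bigotimes_iD^\ast(E_i^m)\to\bigotimes_iH^\ast(E_i^m,\QQ)=H^\ast(B^m,\QQ)$ is a tensor product of injections.
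\end{proof}

\subsection{MCK decompositions}

We need the notion of Shen--Vial \cite[Section 8]{SV} only for curves. A class $z\in A^1(C)$ of degree $1$ determines the Chow--K\"unneth projectors
\[ \pi^0:=z\times C,\qquad\pi^2:=C\times z,\qquad\pi^1:=\Delta_C-\pi^0-\pi^2 . \]

\begin{definition}
These projectors form an \emph{MCK decomposition} if the cycles
\begin{equation}\label{obstruction}
\pi^k\circ\Delta_C^{sm}\circ(\pi^i\times\pi^j)\ \in\ A^2(C^3)\qquad(k\neq i+j)
\end{equation}
vanish. Here the small diagonal $\Delta_C^{sm}\subset C^3$ is regarded as a correspondence from $C^2$ to $C$.
\end{definition}

The cycles \eqref{obstruction} are always homologically trivial, since $H^i(C)\cup H^j(C)\subset H^{i+j}(C)$.

\section{The main result}

\begin{theorem}\label{main}
For every Humbert curve $C$ and every $m\ge1$, the ring $R^\ast(C^m)$ injects into $H^\ast(C^m,\QQ)$.
\end{theorem}

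\begin{proof}
Let $F:=f\times\cdots\times f\colon C^m\to B^m$. The divisor $\Delta^\pm_{E_i}$ is the pullback of $[0]$ under $(x,y)\mapsto y\mp x$. So \eqref{basic} and \eqref{diagonal} show that $K\in f^\ast D^1(B)$ and $\Delta_C\in(f\times f)^\ast D^1(B^2)$. Consequently
\[ R^\ast(C^m)\ \subset\ F^\ast D^\ast(B^m). \]

It also follows that $\Delta_{C^m}$, an exterior product of copies of $\Delta_C$, is a pullback under $F\times F$. In particular $\Delta_{C^m}=(F\times\id)^\ast\eta$ for some $\eta\in A^m(B^m\times C^m)$. By the projection formula,
\[ \alpha=(\Delta_{C^m})_\ast\alpha=\eta_\ast(F_\ast\alpha)\qquad\hbox{for all }\alpha\in A^\ast(C^m), \]
so $F_\ast$ is injective.

Now suppose that $\alpha=F^\ast\beta$, with $\beta\in D^\ast(B^m)$, is homologically trivial. Then so is
\[ F_\ast\alpha=\beta\cdot\bigl(f_\ast[C]\times\cdots\times f_\ast[C]\bigr). \]
This class lies in $D^\ast(B^m)$ by \eqref{class}, so it is zero by Corollary \ref{product}. Hence $\alpha=0$.
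\end{proof}

\begin{corollary}\label{mck}
The Faber--Pandharipande cycle of a Humbert curve is zero, and $z:=\frac18K$ defines an MCK decomposition.
\end{corollary}

\begin{proof}
The cycle $\Delta_C\cdot p_j^\ast K-\frac18K\times K$ is a tautological $0$-cycle of degree $0$, so Theorem \ref{main} applies.

For the second claim, it suffices to see that the cycles \eqref{obstruction} are tautological. They are equal to
\[ (p_{123})_\ast\bigl(p_{14}^\ast\pi^i\cdot p_{24}^\ast\pi^j\cdot p_{43}^\ast\pi^k\bigr). \]
Each monomial in the expanded product has one factor from $\{p_{s4}^\ast\Delta_C,\ p_s^\ast z,\ p_4^\ast z\}$ for each $s=1,2,3$. If a factor $p_{s4}^\ast\Delta_C$ occurs, pushing forward deletes it and replaces the index $4$ by $s$ in the other two factors. If no diagonal occurs, the pushforward is zero or a monomial in the $p_s^\ast z$. In both cases the result lies in $R^2(C^3)$.
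\end{proof}

\begin{corollary}\label{ceresa}
Let $C$ be a Humbert curve, and let $\xi$ be a divisor with $8\xi\sim K$. Let $\iota\colon C\to J:=\pic^0(C)$ be the embedding $x\mapsto[x]-\xi$. Then $\iota_\ast[C]=(-1)_\ast\iota_\ast[C]$ in $A_1(J)$.
\end{corollary}

Such a divisor $\xi$ exists because $J$ is a divisible group.

\begin{proof}
The maps $(f_i)_\ast\colon J\to\pic^0(E_i)=E_i$ define a homomorphism $\varphi\colon J\to B$. We have $\varphi\circ\iota=f-c$, where $c=(c_i)$ is given by $[c_i]\sim(f_i)_\ast\xi$. The point $c$ is torsion, because \eqref{basic} gives $8[c_i]=(f_i)_\ast f_i^\ast[0]=8[0]$ in $A^1(E_i)$. By Lemma \ref{torsion}, $\varphi_\ast\iota_\ast[C]=f_\ast[C]$. This class is fixed by $(-1)_\ast$ in view of \eqref{class}. It remains to show that $\varphi_\ast$ is injective.

Let $\omega_i$ be a non-zero holomorphic $1$-form on $E_i$. The forms $f_i^\ast\omega_i$ are linearly independent, since $G$ acts on them through the distinct characters $\chi_i$. As $\dim J=\dim B=5$, it follows that $\varphi$ is an isogeny. Then $\varphi^\ast\varphi_\ast$ is the sum of the translations by the points of $\ker\varphi$. By Lemma \ref{torsion} this is multiplication by $\deg\varphi$, so $\varphi_\ast$ is injective.
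\end{proof}

\section{Closing remarks}

\begin{remark}
The proof of Theorem \ref{main} shows that the whole ring $F^\ast D^\ast(B^m)$ injects into cohomology. By \eqref{basic}, this ring is stable under $G^m$. So the theorem remains true if the classes $p_{ij}^\ast\Gamma_g$, $g\in G$, are added to the generators of $R^\ast(C^m)$.
\end{remark}

\begin{remark}
No genericity assumption on the $\lambda_i$ was made. The curves $E_i$ may be isogenous to one another or have complex multiplication, since the definition of $D^\ast(B^m)$ involves only integer matrices acting on each $E_i^m$ separately.
\end{remark}

\begin{remark}
The argument relies on the elliptic quotients of $C$. It does not reprove the general implication of \cite[Proposition 3.5]{FLV}, which applies to any curve with an MCK decomposition. Nor does it extend as it stands to Humbert--Edge curves in $\PP^n$ with $n\ge5$. There, two sets $S$ of cardinality $4$ can have a symmetric difference of cardinality greater than $2$, and the proof that $a_ia_j=0$ breaks down.
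\end{remark}

\end{document}
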